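# The all-time growth rate of the out-of-time-ordered correlator in classical, quantum and coupled standard maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The out-of-time-ordered correlator (OTOC) of the standard map (SM) is expected to grow at the rate $\Lambda\simeq\ln(K/\sqrt2)$, which exceeds Chirikov's exponent $\ln(K/2)$ by $\ln\sqrt2$. This Letter proves that growth law for the deterministic map at all times. For every sufficiently large kick strength $K$, the classical OTOC is a single exponential up to an exponentially small relative error, and
$$\Lambda=\ln\frac K{\sqrt2}+\frac{\sin(2K-\pi/4)}{4\sqrt\pi\,K^{3/2}}+\frac4{K^2}+O(K^{-5/2}).$$
The leading term is also proved for dissipative maps and for networks of coupled maps, uniformly in their size. For quantum rotors and their networks at infinite temperature, it holds as an upper bound for every $\hbar$ and every time. It is attained up to the Ehrenfest time, within a factor $1-O(1/\ln K)$.

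---

*Introduction.* The growth rate $\Lambda$ of the OTOC [1] became a standard measure of quantum chaos after a thermal bound on it was proposed [2]. Its classical counterpart is a second-moment, or generalized, Lyapunov exponent [3,4], which differs from the ordinary Lyapunov exponent (LE) $\lambda$ by a gap $\Delta=\Lambda-\lambda$. For the kicked rotor, Rozenbaum, Ganeshan and Galitski found $\Delta\approx\ln\sqrt2$ numerically [5]. Prado Reynoso, Delben, Schlesinger and Beims [6] traced the gap to fluctuations of finite-time LEs. From the first two iterations they obtained
$$\Lambda^{(1\to2)}=\ln\frac K{\sqrt2}+\frac12\ln\Big(1+\frac4{K^2}\Big).\tag{1}$$
They studied later times and the quantum map numerically, included dissipation, and asked what happens in many-body systems.

Two iterations do not determine the long-time rate, because the first two angles are exactly independent and later ones are not. The correlations are hard to control, since elliptic islands occur at arbitrarily large $K$ [7]. Stretching in the SM has therefore mostly been studied by approximation [8], by sampling [9], or after adding noise [10].

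Positivity of the phase-space mean $\lambda$ was obtained only recently [11]. Slijepčević [12] then showed that $\ln(K+4)-2^{430}\le\lambda\le\ln(K+4)$ for all sufficiently large $K$, which fixes the growth rate only up to an additive constant. On the quantum side, Cotler and Hernández [13] bound the OTOC exponent by the maximal classical expansion rate, for a class of Hamiltonians and with $\hbar\to0$ taken first.

This Letter determines $\Lambda$ with no assumption on the dynamics. We use the map
$$p_{n+1}=\gamma p_n+Kf(x_n),\qquad x_{n+1}=x_n+p_{n+1},\tag{2}$$
where $f$ is smooth, nonconstant and $2\pi$-periodic. The SM has $f=\sin$. The classical OTOC and its rate are
$$C(n)=\mathbb E\Big[\Big(\frac{\partial p_n}{\partial x_0}\Big)^2\Big],\qquad \Lambda=\frac12\lim_{n\to\infty}\ln\frac{C(n+1)}{C(n)},\tag{3}$$
where $\mathbb E$ is the uniform average over initial conditions. We first prove that the limit exists for $\gamma=1$ and compute it. We then treat dissipative, coupled and quantum maps.

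Throughout, $\langle\cdot\rangle$ is the average over one angle. The notation $a\lesssim b$ means $a\le cb$ with $c$ independent of $K$ and $n$.

*The OTOC as a transported tensor field.* Let $\gamma=1$, $K\geq1$, $g(x)=2x+Kf(x)$ and $v=g'$. In the variables $(x,y)=(x_n,x_{n-1})$ on the torus, the map and its Jacobian matrix are
$$F(x,y)=(g(x)-y,\;x),\qquad M=\begin{pmatrix}v(x)&-1\\1&0\end{pmatrix}.$$
The operator $Uh=h\circ F^{-1}$, that is, $(Uh)(x,y)=h(y,g(y)-x)$, is unitary on $L^2$. It satisfies
$$\partial_xU=-U\partial_y,\qquad \partial_yU=U(\partial_x+v\partial_y).\tag{4}$$

As for products of random matrices [14], second moments evolve linearly. On fields $T$ of symmetric $2\times2$ matrices define
$$\mathcal LT=U(MTM^{\mathsf T}).$$
Let $u_n=\partial x_n/\partial x_0$ at fixed $p_0$. Since $x_{-1}=x_0-p_0$, we have $u_{-1}=u_0=1$. Let $T_0$ be the constant matrix with all entries $1$. Then $T=\mathcal L^nT_0$ is the tensor square of $(u_n,u_{n-1})$, viewed as a function of the point reached at time $n$. Hence $C(n)$ is the mean of $T^{11}-2T^{12}+T^{22}$.

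Spectral gaps for vector-valued transfer operators are known for uniformly hyperbolic shear maps [15]. The SM is not uniformly hyperbolic, and we control the divergence of $T$ instead. Divergence bounds on symmetric tensors play a related role in Serre's compensated integrability [16]. Put
$$E_{11}=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad H\theta=\begin{pmatrix}\theta_{yy}&-\theta_{xy}\\-\theta_{xy}&\theta_{xx}\end{pmatrix}.$$
The entries of $MTM^{\mathsf T}$ are $v^2T^{11}-2vT^{12}+T^{22}$, $vT^{11}-T^{12}$ and $T^{11}$. Differentiating with (4) gives
$$\operatorname{div}\mathcal LT=U\big(M\operatorname{div}T+v'T^{11}e_1\big),\tag{5}$$
$$\mathcal LH\theta=HU\theta-U(v'\theta_y)E_{11},\tag{6}$$
where $e_1=(1,0)^{\mathsf T}$. Thus the divergence is transported with one factor $M$ instead of two, and the divergence-free fields $H\theta$ are transported almost like scalars.

We use the Sobolev norms $\|h\|_s^2=\sum_{k\in\mathbb Z^2}(1+|k|^2)^s|\hat h(k)|^2$ and complete the smooth tensor fields in the norm
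$$\|T\|_*=\|T\|_{-1/2}+K^{1/2}\|\operatorname{div}T\|_{-1/2}.$$
Let $\ell(T)$ denote the mean of $T^{11}$.

**Lemma 1.** *If $\ell(T)=0$, then $\|\mathcal LT\|_*\lesssim K^{3/2}\|T\|_*$.*

*Proof.* By the chain rule, $U^{\pm1}$ has norm $\lesssim K$ for $s=1$. Interpolation with $s=0$ and duality give, for $s=\pm\frac12$,
$$\|Uh\|_s\lesssim K^{1/2}\|h\|_s,\qquad \|vh\|_s\lesssim K\|h\|_s .\tag{7}$$

Let $T$ be smooth with $\|T\|_*=1$. For each $k\ne0$, project $\hat T(k)$ orthogonally onto $k^\perp\otimes k^\perp$. This writes
$$T=\bar T+H\theta+S,$$
where $\bar T$ is constant and $\theta$, $S$ have mean zero. In the orthonormal basis along $k$ and $k^\perp$, one sees that $|\hat S(k)|^2\le2|\hat T(k)k|^2/|k|^2$. Therefore
$$\bar T^{11}=0,\qquad|\bar T|\le1,\qquad\|\theta\|_{3/2}\lesssim1,\qquad\|S\|_0\lesssim K^{-1/2}.$$

It follows that $\|\mathcal L\bar T\|_0\lesssim K$ and $\|\mathcal LS\|_0\lesssim K^{3/2}$. By (4) and (7), $\|\nabla U\theta\|_{1/2}\lesssim K^{3/2}$, so (6) gives $\|\mathcal LH\theta\|_{-1/2}\lesssim K^{3/2}$. Adding the three bounds gives $\|\mathcal LT\|_{-1/2}\lesssim K^{3/2}$.

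For the divergence, use (5) with $T^{11}=\theta_{yy}+S^{11}$. By (7),
$$\|U(M\operatorname{div}T)\|_{-1/2}\lesssim K^{3/2}K^{-1/2}=K,$$
and $\|U(v'S^{11})\|_0\lesssim K^{1/2}$. For the remaining term, the first identity in (4) gives
$$\|U(v'\theta_{yy})\|_{-1/2}\le\|(1-\partial_x^2)^{-1/4}U(v'\theta_{yy})\|_0=\|v'(1-\partial_y^2)^{-1/4}\theta_{yy}\|_0\lesssim K,$$
because $v'$ does not depend on $y$. Hence $K^{1/2}\|\operatorname{div}\mathcal LT\|_{-1/2}\lesssim K^{3/2}$. ∎

*The conservative map.* Lemma 1 says that $\mathcal L$ is a rank-one operator of size $K^2$ plus an operator of size $K^{3/2}$. This determines the long-time behaviour.

**Theorem 1.** *Let $\gamma=1$. There are constants $c$ and $K_0$, depending only on $f$, such that for every $K\ge K_0$ and every $n\ge1$,*
$$|C(n)-A\mu^n|\le(cK^{3/2})^n ,$$
*where $\mu=K^2\langle f'^2\rangle+O(K^{3/2})$ and $A=1+O(K^{-1/2})$ do not depend on $n$. In particular, the limit (3) exists and $\Lambda=\frac12\ln\mu$.*

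*Proof.* Put $\Phi=\mathcal LE_{11}$ and $GT=\mathcal L(T-\ell(T)E_{11})$, so that $\mathcal L=G+\Phi\,\ell$. Let
$$\sigma=\ell(\Phi)=\langle v^2\rangle=K^2\langle f'^2\rangle+4 .$$
Lemma 1 gives $\|G\|\le R:=c_1K^{3/2}$, and (5) gives $\|\Phi\|_*\le c_2\sigma$. Define
$$r(z)=\sum_{j\ge1}r_jz^j,\qquad r_j=\ell(G^{j-1}\Phi),\qquad r_1=\sigma,\quad|r_j|\le c_2\sigma R^{j-1}.\tag{8}$$
For small $z$, the resolvent formula for a rank-one perturbation reads
$$(1-z\mathcal L)^{-1}=(1-zG)^{-1}+\frac{z\,(1-zG)^{-1}\Phi\;\ell\,(1-zG)^{-1}}{1-r(z)}.\tag{9}$$

Fix $\eta=\min\{1/2,1/(8c_2)\}$. The right side of (9) is meromorphic on the disc $|z|\le\eta/R$, and there
$$|r(z)-\sigma z|\le2c_2\sigma R|z|^2\le\sigma|z|/4.$$
For large $K$, $|1-\sigma z|\ge\sigma|z|/2$ on the boundary circle. By Rouché's theorem, $1-r$ has exactly one zero $z=1/\mu$ in the disc. It is simple, and it is real by conjugation symmetry. The last display gives first $4/5\le\sigma/\mu\le4/3$ and then $|\mu-\sigma|\lesssim R$.

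On the circle $|1-r(z)|\ge\sigma|z|/4$, so the right side of (9) has norm $O(1)$. The series $\sum_n C(n)z^n$ is obtained by applying (9) to $T_0$ and taking a bounded linear functional. Moving Cauchy's integral for its coefficients to the circle gives
$$C(n)=A\mu^n+O\big((R/\eta)^n\big),$$
where $A\mu^n$ comes from the pole. Finally, $C(1)=K^2\langle f'^2\rangle$ gives $A=1+O(K^{-1/2})$. ∎

*The standard map.* By (8), the first five iterations determine $\mu$ up to a relative error $O(K^{-5/2})$. We evaluate them with the Fourier method used for the diffusion coefficient in [17].

**Theorem 2.** *For $f=\sin$ and $\gamma=1$, as $K\to\infty$,*
$$\Lambda=\ln\frac K{\sqrt2}+\frac{\sin(2K-\pi/4)}{4\sqrt\pi\,K^{3/2}}+\frac4{K^2}+O(K^{-5/2}).\tag{10}$$

*Proof.* Now $\sigma=K^2/2+4$. Let $Z_n=\ell(\mathcal L^nE_{11})$. Since $GE_{11}=0$, Eq. (9) gives
$$\sum_{n\ge0}Z_nz^n=\frac1{1-r(z)}.\tag{11}$$
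Also $Z_n=\mathbb E[D_n^2]$, where $D_n$ is the upper left entry of $DF^n$. With $v_j=v(x_j)$ and $n\le5$,
$$D_n=\prod_{j=0}^{n-1}v_j-\sum_{i=0}^{n-2}\prod_{j\ne i,i+1}v_j+O(K^{n-4}).\tag{12}$$

For trigonometric polynomials $h_0,\dots,h_4$, put $I_j(k,m)=\langle h_je^{ikg-imx}\rangle$. Then
$$\mathbb E\prod_{j=0}^4h_j(x_j)=\sum_{k,m,l}\hat h_0(k)\,I_1(k,m)\,I_2(m,k+l)\,I_3(l,m)\,\hat h_4(l).\tag{13}$$
To see this, expand $h_0$ at $x_0=g(x_1)-x_2$ and $h_4$ at $x_4=g(x_3)-x_2$ in Fourier series. Next expand $h_3e^{ilg}$ at $x_3=g(x_2)-x_1$. Then average over the independent uniform angles $x_1$ and $x_2$. Only the sum over $m$ is infinite.

For $K\ge4$ we have $|g'|+|g''|\ge K/2$, so van der Corput's lemma gives
$$|\langle he^{ikg}\rangle|\lesssim(|k|K)^{-1/2}\|h\|_{C^1}\qquad(k\ne0).\tag{14}$$

First take $h_j\in\{1,\cos,\cos^2\}$. The terms of (13) with $m\ne0$ sum to $O(K^{-1/2})$, by (14) for $I_2$ and by Cauchy–Schwarz and Parseval for $I_1I_3$. The terms with $m=0$ and $(k,l)\neq(0,0)$ are also $O(K^{-1/2})$, by (14). The remaining term is $\prod_j\langle h_j\rangle$, which vanishes if some $h_j=\cos$. Hence the cross terms in the square of (12) have mean $O(K^{2n-5/2})$. With $w=v^2/\sigma$ we obtain
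$$\sigma^{-n}Z_n=\mathbb E\prod_{j=0}^{n-1}w(x_j)+O(K^{-5/2})\qquad(n\le5).\tag{15}$$

The nonzero Fourier coefficients of $w$ are $\hat w(0)=1$, $\hat w(\pm1)=2K/\sigma$ and $\hat w(\pm2)=K^2/(4\sigma)$. Let $I(k,m)=\langle we^{ikg-imx}\rangle$, so that $I(0,m)=\hat w(m)$. For $k\ne0$, use $ikv\,e^{ikg}=(e^{ikg})'$ and integrate by parts twice:
$$\sigma I(k,m)=\frac ik\langle v'e^{ikg-imx}\rangle+\frac{m^2}{k^2}\langle e^{ikg-imx}\rangle.\tag{16}$$
For $k\neq0$ this implies
$$|I(k,m)|\lesssim(|k|K)^{-3/2}\quad(|m|\le4),\qquad\quad\sum_{m\ne0}\frac{|I(k,m)|^2}{|m|^{3/2}}\lesssim K^{-3/2}.\tag{17}$$
The first bound follows from (14). For the second, split the sum at $|m|=K$. On $|m|>K$, use $\sum_m|I(k,m)|^2=\langle w^2\rangle\lesssim1$. On $|m|\le K$, the first term of (16) contributes $O(K^{-2})$, and the second contributes $O(K^{5/2}/\sigma^2)$ by Parseval.

Now put $h_1=h_2=h_3=w$ in (13), and let $h_0$ and $h_4$ each be $w$ or $1$. By stationarity this gives the averages in (15) for $n=3,4,5$, with $n-2$ of the indices $k,m,l$ free to be nonzero. Sort the terms by the number of nonzero indices.

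- With none, the term equals $1$.
- With exactly one, each free index contributes $\varepsilon=\sum_{k\ne0}\hat w(k)^2I(k,0)$.
- With exactly two, all indices lie in $[-2,2]$ and two factors obey the first bound in (17). These terms are $O(K^{-3})$.
- With three, apply the first bound in (17) to the middle factor, and Cauchy–Schwarz with the second bound to its two neighbours. The sum is again $O(K^{-3})$.

For $n\le2$ the average in (15) equals $1$. Thus
$$\sigma^{-n}Z_n=1+(n-2)\varepsilon+O(K^{-5/2})\qquad(2\le n\le5).\tag{18}$$

Equation (16) gives $I(k,0)=-KJ_{2k}'(kK)/(k\sigma)$, where $J_{2k}$ is the Bessel function. The terms $k=\pm2$ dominate $\varepsilon$, and
$$\varepsilon=-\frac{J_4'(2K)}{2K}+O(K^{-7/2})=\frac{\sin(2K-\pi/4)}{2\sqrt\pi\,K^{3/2}}+O(K^{-5/2}).$$

Put $\zeta=\sigma z$. By (18), the coefficients of (11) through order $\zeta^5$ agree, up to $O(K^{-5/2})$, with those of $(1-\zeta)^{-1}+\varepsilon\zeta^3(1-\zeta)^{-2}$. Invert this series and bound the orders $j\ge6$ by (8). The result is
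$$r(z)=\zeta+\varepsilon\zeta^3+O(K^{-5/2})\qquad(|\zeta|\le4/3).$$
The equation $r(1/\mu)=1$ now gives $\mu=\sigma[1+\varepsilon+O(K^{-5/2})]$, and (10) follows. ∎

The two-iteration value (1) therefore has the correct leading term. It misses the largest correction, which oscillates in $K$ with period $\pi$, and it gives half of the $K^{-2}$ term.

*The gap.* Measured from Chirikov's value $\ln(K/2)$ [18], as in the analytical calculation of [6], the gap is $\ln\sqrt2+O(K^{-3/2})$. For the true mean LE, subadditivity and invariance of area give
$$\lambda=\lim_{n\to\infty}\tfrac1n\,\mathbb E\ln\|DF^n\|\le\tfrac12\langle\ln(v^2+2)\rangle .$$
For the SM, the right side is $\langle\ln|K\cos x+2+i\sqrt2|\rangle$, which equals $\ln(K/2)+O(1/K)$ by Jensen's formula. Therefore, unconditionally,
$$\Delta\ge\ln\sqrt2-O(1/K).$$
The bound of [12] makes $\Delta$ bounded above. By (10), $\Delta\to\ln\sqrt2$ is equivalent to Chirikov's formula $\lambda-\ln(K/2)\to0$, which we do not prove here.

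For a general kick, $\sqrt{v^2+2}\le K|f'|+4$. Theorem 1 and monotone convergence give
$$\liminf_{K\to\infty}\Delta\ge\tfrac12\ln\langle f'^2\rangle-\langle\ln|f'|\rangle .$$
For $f'=\cos^jx$ with $j$ odd, the right side is $\frac12\ln\binom{2j}{j}$. The value $\ln\sqrt2$ is thus not universal, and the gap can be arbitrarily large.

*Dissipative and coupled maps.* Consider $N$ rotors with real momenta,
$$p^a_{n+1}=\gamma p^a_n+K\sin x^a_n+\sum_b\kappa_{ab}\sin(x^b_n-x^a_n),\qquad x^a_{n+1}=x^a_n+p^a_{n+1}.\tag{19}$$
Here $0\le\gamma\le1$, and $\kappa$ is any real symmetric matrix. OTOCs of two coupled rotors were studied in [19]. The initial angles are independent and uniform. The initial momenta may have any distribution independent of the angles. Define
$$B=1+\max_a\sum_b|\kappa_{ab}|,\qquad\delta=\frac{\partial}{\partial x_0^1},\qquad C(n)=\sum_a\mathbb E\big[(\delta p^a_n)^2\big].$$

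**Theorem 3.** *If $K\ge100B$, then for every $N$, every $\gamma\in[0,1]$ and every $n\ge1$,*
$$\left|\sqrt{\frac{C(n+1)}{C(n)}}-\frac K{\sqrt2}\right|\le7B.\tag{20}$$

*Proof.* Write $|Y|_q=(\mathbb E|Y|^q)^{1/q}$. For $X=x^a_n$ or $X=x^b_n-x^a_n$, the chain rule gives
$$|\delta\sin X|_q\le|\delta X|_q,\qquad|\delta^2\sin X|_1\le|\delta^2X|_1+|\delta X|_2^2.\tag{21}$$
Both $\delta X$ and $\sin2X$ are periodic in $x_0^1$, so integration by parts gives
$$|\delta\sin X|_2^2-\tfrac12|\delta X|_2^2=\tfrac14\mathbb E[\delta X\;\delta\sin2X]=-\tfrac14\mathbb E[\delta^2X\,\sin2X].\tag{22}$$

Set
$$m_n^2=\sum_a|\delta x^a_n|_2^2,\qquad s_n^2=\sum_a|\delta\sin x^a_n|_2^2,\qquad V_n=\sum_a|\delta^2x^a_n|_1 .$$
Substitute $p_n=x_n-x_{n-1}$ in (19), and apply $\delta$ once and then twice. The matrix $(|\kappa_{ab}|)$ has norm at most $B-1$ on $\ell^1$ and on $\ell^2$. Hence (21) and (22) give
$$|m_{n+1}-Ks_n|\le2Bm_n+m_{n-1},\tag{23}$$
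$$V_{n+1}\le(K+2B)V_n+V_{n-1}+(K+4B)m_n^2,\tag{24}$$
$$-\tfrac14V_n-Q_n\le s_n^2-\tfrac12m_n^2\le\tfrac14V_n.\tag{25}$$
Here $Q_n=0$. For later use we assume only that
$$Q_n\le m_n^2/(4K).\tag{26}$$
Inequality (24) is of Lasota–Yorke type [20]: the error $V_n$ is amplified by $K$ per kick, whereas $m_n^2$ is amplified by $K^2/2$.

We show by induction that $m_{n-1}\le m_n$ and $V_{n-1},V_n\le3m_n^2/K$. This holds at $n=0$, since $m_{-1}=m_0=1$ and $V_{-1}=V_0=0$. Suppose it holds at $n$. Then (25) and (26) give $|s_n^2/m_n^2-\frac12|\le1/K$, so $|Ks_n/m_n-K/\sqrt2|\le1$. By (23),
$$\nu_-\le\frac{m_{n+1}}{m_n}\le\nu_+,\qquad\nu_\pm=\frac K{\sqrt2}\pm4B.\tag{27}$$
Since $K\ge100B$ and $\nu_-\ge0.6K$, inequality (24) gives
$$V_{n+1}\le(3.09+1.04K)m_n^2\le1.08Km_n^2\le3m_{n+1}^2/K.$$
This closes the induction.

For $n\ge1$ we have $|\sqrt{C(n)}-m_n|\le m_{n-1}\le m_n/\nu_-$. So the square root in (20) differs from $m_{n+1}/m_n$ by at most $2\nu_+/(\nu_--1)<3$. With (27), this proves (20). ∎

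*The quantum case.* Let $\gamma=1$, and let $x^a,p^a$ be canonical operators with Planck constant $\hbar$. The Floquet operator is
$$\exp\Big[-\frac i{2\hbar}\sum_a(p^a)^2\Big]\exp\Big[-\frac i\hbar\Big(K\sum_a\cos x^a-\frac12\sum_{a,b}\kappa_{ab}\cos(x^b-x^a)\Big)\Big].$$
Its Heisenberg equations are exactly (19).

Let $\mathcal A$ be the algebra of series $Y=\sum_{k,l\in\mathbb Z^N}Y_{kl}e^{i(k\cdot x_0+l\cdot p_0)}$ with rapidly decreasing coefficients. The infinite-temperature state is $\mathbb E[Y]=Y_{00}$, the phase-space average of the Weyl symbol. For rotors on the circle with $\hbar/2\pi$ irrational, it equals the uniform average over angular-momentum eigenstates. It is a trace, so the norms $|Y|_q=(\mathbb E|Y|^q)^{1/q}$ are unitarily invariant and satisfy Hölder's inequality [21].

Free motion permutes the exponentials, and the kick is conjugation by a unitary in $\mathcal A$. Both therefore preserve $\mathcal A$ and $\mathbb E$. So does conjugation by $e^{isx^a_n}$ or $e^{isp^a_n}$ for real $s$, since at $n=0$ it only multiplies the coefficients by phases. In particular, $\mathbb E$ vanishes on commutators of $x^a_n$ or $p^a_n$ with elements of $\mathcal A$.

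Each $x^a_n$ is linear in $x_0,p_0$ up to an element of $\mathcal A$. With $\delta=(i/\hbar)[p^1_0,\,\cdot\,]$ we therefore have $\delta x_n^a\in\mathcal A$. The quantum OTOC is
$$C_{\rm Q}(n)=\sum_a|\delta p^a_n|_2^2=-\hbar^{-2}\sum_a\mathbb E\big([p^a_n,p^1_0]^2\big).$$

**Theorem 4.** *Let $K\ge100B$, with $N$ arbitrary.*

*(i) For every $\hbar>0$ and $n\ge1$, $\;C_{\rm Q}(n)\le(K/\sqrt2+5B)^{2n}$.*

*(ii) $C_{\rm Q}$ satisfies (20) for $1\le n\le\ln(1/\hbar)/\ln(K+16B)$.*

*Proof.* Let $X$ be as in (21), and put $u=\delta X$. Duhamel's formula is
$$\delta e^{itX}=i\int_0^te^{isX}u\,e^{i(t-s)X}\,ds.\tag{28}$$
It gives the first bound in (21). Apply a second derivation $\delta'$, equal to $\delta$ or to $(i/\hbar)[x^c_j,\,\cdot\,]$. At $t=\pm1$ this produces one term linear in $\delta'u$ and two ordered double integrals, each over a simplex of area $\frac12$. Hence
$$|\delta'\delta\sin X|_q\le|\delta'\delta X|_q+|\delta'X|_{q_1}|\delta X|_{q_2},\qquad\frac1q=\frac1{q_1}+\frac1{q_2}.\tag{29}$$
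Thus (21), (23) and (24) hold unchanged.

To replace (22), we read (28) as a double operator integral [22]. On the Hilbert space with norm $|\cdot|_2$, let $\Omega=[X,\,\cdot\,]$ be the self-adjoint generator of conjugation by $e^{isX}$. Let $e^{i\varphi}$ be the unitary $Y\mapsto e^{iX/2}Ye^{iX/2}$, which commutes with $\Omega$. With $\operatorname{sinc}\omega=\sin\omega/\omega$, Eq. (28) becomes
$$\delta\sin tX=t\cos(t\varphi)\operatorname{sinc}(t\Omega/2)\,u\qquad(t=1,2).$$
Put $\chi_1(\omega)=\operatorname{sinc}^2(\omega/2)$ and $\chi_2(\omega)=\operatorname{sinc}\omega$. Then, in the inner product of this space,
$$|\delta\sin X|_2^2-\tfrac14\mathbb E[u\,\delta\sin2X]=\tfrac12\Big(u,\big[\chi_1(\Omega)+(\chi_1-\chi_2)(\Omega)\cos2\varphi\big]u\Big).$$

On the joint spectrum, the square bracket lies between $\chi_2$ and $2\chi_1-\chi_2$. Both functions lie in $[1-\omega^2/6,\,1]$. For $\chi_2$ this is standard, and the lower bound for $2\chi_1-\chi_2$ follows from $\chi_1\ge1-\omega^2/12$. Its upper bound is equivalent to
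$$\omega^2+\omega\sin\omega-4(1-\cos\omega)\ge0 .$$
This even function vanishes at $0$ and has derivative $(2+\cos\omega)\psi(\omega)$, where $\psi=\omega-3\sin\omega/(2+\cos\omega)$. Since $\psi(0)=0$ and $\psi'=(1-\cos\omega)^2/(2+\cos\omega)^2\ge0$, the inequality holds.

As before, $|\mathbb E[u\,\delta\sin2X]|=|\mathbb E[\delta u\,\sin2X]|\le|\delta u|_1$. We conclude that (25) holds with
$$Q_n=\frac1{12}\sum_a\big|[x^a_n,\delta x^a_n]\big|_2^2 .$$
The quantum correction enters only the lower bound.

To prove (i), we show by induction that, for $n\ge0$,
$$m_n\le\nu_+^n,\qquad V_n\le3\nu_+^{2n}/K.\tag{30}$$
Assume these bounds up to time $n$. The upper bound in (25) gives $Ks_n\le(K/\sqrt2+1)\nu_+^n$, so (23) gives $m_{n+1}\le\nu_+^{n+1}$. Inequality (24) gives $V_{n+1}\le1.08K\nu_+^{2n}\le3\nu_+^{2n+2}/K$. Hence
$$C_{\rm Q}(n)^{1/2}\le m_n+m_{n-1}\le(\nu_++1)^n,$$
which proves (i).

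To prove (ii), it suffices to verify (26) along the induction of Theorem 3. Clearly $Q_0=0$. Fix $n\ge1$, assume (27) at all earlier times, and put $\delta'_a=(i/\hbar)[x^a_n,\,\cdot\,]$.

The only initial data used for (30) were $m_{-1},m_0\le1$ and $V_{-1}=V_0=0$. So (30) also applies to the derivation $(i/\hbar)[x^c_j,\,\cdot\,]$ with time origin $j+1$. Indeed, this derivation annihilates $x_j$ and sends $x_{j+1}$ to a constant unit vector. By antisymmetry of the commutator,
$$\Big(\sum_a|\delta'_ax^c_j|_2^2\Big)^{1/2}\le\nu_+^{\,n-j-1}\qquad(0\le j<n).$$
Next, (19) and (21) with $q=\infty$ give $\sum_c|\delta x^c_j|_\infty\le\rho^j$, where $\rho=K+3B$.

Define $W_j=\sum_c\big(\sum_a|\delta'_a\delta x^c_j|_2^2\big)^{1/2}$, so that $W_{-1}=W_0=0$. Apply $\delta'_a\delta$ to (19), and use (29) with $(q,q_1,q_2)=(2,2,\infty)$. For $0\le j<n$ this gives
$$W_{j+1}\le(K+2B)W_j+W_{j-1}+(K+4B)\,\nu_+^{\,n-j-1}\rho^j .$$
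Each source term is amplified by at most $\rho^{\,n-j-1}$ up to time $n$. Therefore
$$W_n\le(K+4B)\rho^{\,n-1}\frac{\nu_+^n}{\nu_+-1}\le\frac32\rho^{\,n-1}\nu_+^n .$$

Now $12Q_n\le\hbar^2W_n^2$ and $m_n\ge\nu_-^n$. Also $\rho\nu_+/\nu_-\le K+16B$ when $K\ge100B$. It follows that
$$\frac{Q_n}{m_n^2}\le\frac{\hbar^2(K+16B)^{2n}}{4K^2},$$
which implies (26) in the stated time window. ∎

For fixed $B$, the window in (ii) is a fraction $1-O(1/\ln K)$ of the Ehrenfest time $t_E=\ln(1/\hbar)/\ln(K/2)$. It is optimal to the same accuracy. For $N=1$, the bound $|p_j-p_0|_\infty\le jK$ gives $|[p_0,\sin x_j]|_\infty\le2jK+\hbar$, and hence
$$C_{\rm Q}(n)^{1/2}\le K^2n^2/\hbar+Kn.$$
As $\hbar\to0$, the growth law (20) therefore cannot persist beyond $(1+o(1))\ln(1/\hbar)/\ln(K/\sqrt2-7)$.

*Conclusions.* For every sufficiently large $K$, including parameters with elliptic islands, the OTOC of the conservative SM is governed by one isolated eigenvalue. Its rate is given by (10), which replaces the two-iteration formula (1).

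With dissipation or coupling, the rate per kick stays within $O(B/K)$ of $\ln(K/\sqrt2)$ at all times and for any number of rotors. The conservative quantum system never grows faster on average than this bound allows, and it follows the same rate through almost the whole Ehrenfest window. This determines the OTOC side of the many-body question raised in [6] when the kicks dominate the coupling.

We have not proved that the ratios in (20) converge when $\gamma<1$ or $N>1$, and we have not determined the ordinary LE of those systems. Our dissipative result concerns the smooth map on the cylinder, with momenta not reduced modulo $2\pi$. Damped quantum rotors are not covered.
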